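\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\nog}{{\mathfrak n}}
\newcommand{\mog}{{\mathfrak m}}
\newcommand{\bog}{{\mathfrak b}_+}
\newcommand{\LC}{{\mathcal L}}
\newcommand{\DL}{\Delta_{\LC}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}. }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof}. }

\begin{document}
\title{Coadjoint invariants of regular factors: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\S 0. Introduction}

Kirillov's orbit method \cite{K} describes the irreducible unitary
representations of a simply connected nilpotent Lie group by its
coadjoint orbits. The first step towards these orbits is to find the
invariants. For the unitriangular group they are generated by the
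corner minors \cite{K}. A.N.Panov treated all \emph{regular factors},
that is, the quotients of the unitriangular Lie algebra by ideals
spanned by root vectors. He attached to such an algebra a set of roots
$S$, and to each $\xi\in S$ a minor of the characteristic matrix. His
theorem \cite[Theorem 3.20]{P3} says that the highest coefficients
$P_\xi$ of these minors freely generate the field of invariants. We
prove this theorem, for the same polynomials $P_\xi$, by linear algebra
(see Theorem 3.2).

The original proof runs through three papers. In \cite{P1} auxiliary
generators are obtained by splitting a Poisson algebra step by step. In
\cite{P2} the set $S$ is related to a permutation. In \cite{P3} the
invariance of $P_\xi$ is deduced from commutation relations for quantum
minors and a long combinatorial computation of degrees, and the $P_\xi$
are then compared with the auxiliary generators. The later extension to
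basic varieties \cite{P4} constructs rational generators and again
splits Poisson algebras. From these papers we assume only the
definitions. Quantum groups, Poisson splittings and auxiliary
generators are not needed.

In \S 1 we read the diagram of a regular factor as a sorting procedure
and obtain a one-line rule for the rows of Panov's minors. In \S 2 we
show that the same rule gives the pivots of a Gaussian elimination.
This is the main new point: it writes $P_\xi$ as a product of pivots,
and leads both to its invariance and to its triangular form. In \S 3
one term of a Pfaffian shows that there are no further invariants.

Several ingredients are known. Lemma 1.1 is due to Panov \cite{P2,P4},
and our induction is a shortened form of the one in \cite{P4}.
Dividing values into small and large, as in Lemma 1.3, is the device
behind the zero-one principle for sorting networks \cite[5.3.4]{Kn}.
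The elimination is a variant of the reduction of polynomial matrices to
weak Popov form \cite{MS}. Taking lowest terms of matrix coefficients
to obtain invariants is an idea of Lipsman and Wolf, in the form given
by Kostant \cite{Ko}. Lemma 3.1 and the idea of its proof are due to
Righi and Yu \cite[Lemma 3.1]{RY}, who follow Tauvel and Yu. All the
statements we use are proved below.

Let $K$ be a field of characteristic zero, $N$ the group of lower
unitriangular $n\times n$ matrices over $K$, and $\nog$ its Lie
algebra, with the basis of matrix units $y_{ij}$, $i>j$. Let $\mog$ be
an ideal spanned by some of the $y_{ij}$. Put $\LC=\nog/\mog$ and
$L=N/\exp\mog$. Since $\mog$ is an ideal, there are integers
$a(1)\leq\ldots\leq a(n)=n$ with $a(j)\geq j$ such that
$y_{ij}\in\mog$ exactly when $i>a(j)$. The elements $y_\eta$ with
$\eta$ in
$$\DL=\{(i,j):\ j<i\leq a(j)\}$$
form a basis of $\LC$ and serve as coordinates on $\LC^*$. Let $\Phi$
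be the $n\times n$ matrix with $y_\eta$ in each place $\eta\in\DL$ and
zeros elsewhere. The \emph{characteristic matrix} is $\Phi-\la E$,
where $E$ is the identity matrix. We write $[p,q]$ for the set of
integers $i$ with $p\leq i\leq q$.

\section*{\S 1. Diagram, sorting and minors}

We begin with the definitions from \cite{P1,P2,P3}. Put
$(i,j)\succ(i',j')$ if $j<j'$, or if $j=j'$ and $i>i'$. The
\emph{diagram} of $\LC$ is built in steps, and at the start all places
of $\DL$ are empty. A step marks the greatest empty place $(k,t)$ with
$\otimes$. It also marks $(b,t)$ with $+$ and $(k,b)$ with $-$ for
every $b$, $t<b<k$, such that both of these places are empty. The steps
continue until $\DL$ is full. Let $S=\{\xi_1\succ\ldots\succ\xi_s\}$ be
the set of places marked $\otimes$, and let $C=\DL\setminus S$.

Let $r_{(k,t)}$ be the transposition of $k$ and $t$. For $\xi=\xi_m$
put $w_\xi=r_{\xi_1}\cdots r_{\xi_m}$. Define one more permutation $w$
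by
$$w(j)=\max\bigl([1,a(j)]\setminus\{w(1),\ldots,w(j-1)\}\bigr).
\eqno(1.1)$$

Consider the following \emph{sorting}. Start with the identity
permutation $v$ and visit the places of $\DL$ in decreasing order. At
the place $(k,t)$, exchange the values $v(t)$ and $v(k)$ if
$v(t)<v(k)$; this replaces $v$ by $vr_{(k,t)}$. The visits to column
$t$ make up \emph{pass} $t$. Throughout this pass:

\smallskip
(a) the values $v(j)$, $j<t$, are final, and $v(i)=i$ for $i>a(t)$;

(b) $v(t)>v(i)$ for every place $(i,t)$ already visited.

\smallskip\noindent
So the pass brings the greatest of $v(t),\ldots,v(a(t))$ to position
$t$. By (a), (1.1) and induction, it ends with $v(t)=w(t)$.

\st{Lemma 1.1} \emph{The exchanges occur exactly at the places of $S$.
Hence $v=w_\xi$ just after the visit to $\xi\in S$.}

\pf Build the diagram during the sorting, making a step whenever the
place being visited is empty. It is enough to prove that at all times
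$$\mbox{an unvisited place }(i,j)\in\DL\mbox{ is empty}
\iff v(j)<v(i).$$
This holds at the start, and a visit to a filled place then changes
nothing. Suppose that we visit an empty place $(k,t)$, so that
$p=v(t)$ and $q=v(k)>p$ are exchanged. The only unvisited places
affected are $(b,t)$ and $(k,b)$ with $t<b<k$, and $(b,k)$ with $b>k$.
The inequality at such a place changes exactly when $p<v(b)<q$.

For $t<b<k$ this condition says that both $(b,t)$ and $(k,b)$ are
empty, which is exactly when the step fills them. For $b>k$ the step
does not fill $(b,k)$, and the condition fails: either $b\leq a(t)$ and
$v(b)<p$ by (b), or $v(b)=b>a(t)\geq q$ by (a). $\Box$

\st{Example} Take $n=7$ and $a=(4,6,7,7,7,7,7)$, as in \cite{P3}. The
sorting is
$$1234567\to4231567\to4631527\to4671523\to4673521\to4675321,$$
and $S=\{(4,1),(6,2),(7,3),(7,4),(5,4)\}$.

\medskip
From here to the end of \S 2 we fix $\xi=(k,t)\in S$ and put
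$h=w_\xi(t)$.

\st{Definition 1.2 {\rm\cite[Definition 3.8]{P3}}} Put
$$J=\{j\leq t:\ w_\xi(j)\geq h\},\qquad
I=\begin{cases} w(J)&\mbox{if }h>t,\\
[h,t]\cup\{i>t:\ w_\xi(i)<h\}&\mbox{if }h\leq t.\end{cases}$$
Let $M_\xi(\la)$ be the minor of $\Phi-\la E$ with rows $I$ and columns
$J$, and let $P_\xi\in K[\LC^*]$ be its highest coefficient.

\medskip
We shall see that $|I|=|J|$ and $M_\xi(\la)\neq0$. Let $c$ be the least
index with $a(c)\geq h$. Then $c\leq h$, and $c\leq t$ by (a). For
$j=c,\ldots,t$ define in turn
$$A_j=[h,a(j)]\setminus\{i_c,\ldots,i_{j-1}\},\qquad
i_j=\begin{cases} j&\mbox{if }j\in A_j,\\
\max A_j&\mbox{otherwise.}\end{cases}\eqno(1.2)$$
In words, each column takes its diagonal row if that row is available,
and the lowest available row if not.

\st{Lemma 1.3} \emph{Each $A_j$ is a nonempty subset of $[j,a(j)]$.
Moreover $i_t=k$, $J=[c,t]$ and $I=\{i_c,\ldots,i_t\}$.}

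\pf Call a value \emph{large} if it is at least $h$, and \emph{small}
otherwise. We show by induction on $j\in[c,t+1]$ that, at the start of
pass $j$,
$$\{i\geq j:\ v(i)\mbox{ is large}\}
=[h,n]\setminus\{i_c,\ldots,i_{j-1}\}.\eqno(1.3)$$
This is true for $j=c$, since the earlier passes involve only positions
less than $h$.

Assume (1.3) for some $j\leq t$. Then $A_j$ is the set of positions in
$[j,a(j)]$ that hold large values. It contains the position of the
value $h$. Indeed, by (a) this position is at most $a(j)$, and it is at
least $j$ because $h$ has still to move to position $t$.

If $j\in A_j$, pass $j$ exchanges only large values. If $j\notin A_j$,
it exchanges only small values until it reaches the place
$(\max A_j,j)$. There it exchanges a small value with a large one, and
afterwards it exchanges only large values. In both cases the left side
of (1.3) loses exactly $i_j$ on going from $j$ to $j+1$, and $w(j)$ is
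large. This completes the induction.

The exchange at $\xi$ replaces a small value in position $t$ by $h$.
Hence $i_t=k$, and (1.3) for $j=t+1$ also holds with $w_\xi$ in place
of $v$. Taking complements in $[h,n]$ gives the formula for $I$ when
$h\leq t$. Next, $w(j)$ is large for $j\in[c,t]$ and small for $j<c$,
since then $w(j)\leq a(j)<h$. As $w_\xi(j)=w(j)$ for $j<t$, we get
$J=[c,t]$. Finally, if $h>t$, then always $i_j=\max A_j$, and (1.1)
gives the same recursion for $w(c),\ldots,w(t)$. So
$\{i_c,\ldots,i_t\}=w(J)=I$. $\Box$

\section*{\S 2. Reduction of columns}

Let $H$ be the space of $n\times n$ matrices $X$ with $X_{ij}=0$ for
$i>a(j)$. It contains the algebra $\bog$ of upper triangular matrices
and is stable under left and right multiplication by $\bog$. The
pairing $\mathrm{Tr}(X^\top y)$, $y\in\nog$, identifies $H/\bog$ with
$\LC^*$, and $\Phi$ represents the generic point. An element $g\in N$
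acts by $X\mapsto uXu^{-1}$, where $u=(g^\top)^{-1}$ is upper
unitriangular.

Upper triangular matrices act on
$V=K^n/\langle e_1,\ldots,e_{h-1}\rangle$, the space of columns with
rows numbered $h,\ldots,n$. For $X\in H$ let $X_j\in V$ be the image of
the $j$th column of $X$, and put
$$\Omega(X)=X_c\wedge\ldots\wedge X_t.$$
The coefficient in $\Omega(X)$ of the standard basis vector $e_{I'}$,
$I'\subset[h,n]$, is the minor of $X$ with rows $I'$ and columns $J$.
By the choice of $c$ we have $X_j=0$ for $j<c$. Therefore, for $u$ upper
unitriangular and $B\in\bog$,
$$\Omega(uXB)=B_{cc}\cdots B_{tt}\;u\,\Omega(X).\eqno(2.1)$$

Let $F_j$ be the subfield of $F=K(\LC^*)$ generated over $K$ by the
variables in the first $j$ columns of $\Phi$. Let $F_{\succ\eta}$ be
the subfield generated by the $y_\gamma$ with $\gamma\succ\eta$. Let
$\eps$ be a new variable.

\st{Lemma 2.1} \emph{We have
$\Omega(E+\eps\Phi)=\eps^d\,z_c\wedge\ldots\wedge z_t$, where $d\geq0$
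and the $z_j=z_j(\eps)$ are columns over $F[\eps]$ with the following
property. The last nonzero entry $p_j$ of $z_j(0)$ is in row $i_j$, and}
$$p_j=1\ \mbox{ if }i_j=j,\qquad
p_j\in y_{i_jj}+F_{\succ(i_j,j)}\ \mbox{ if }i_j>j.$$

\pf The image in $V$ of the $j$th column of $E+\eps\Phi$ is
$$x_j=e_j+\eps\sum_{j<i\leq a(j)}y_{ij}e_i,$$
where $e_i=0$ for $i<h$. We obtain $z_j$ from $x_j$ by subtracting
multiples of $z_c,\ldots,z_{j-1}$ and dividing by $\eps$, which changes
the exterior product only by a power of $\eps$. By induction, $z_j$
will have entries in $F_j[\eps]$ and will vanish below row $a(j)$.

If $i_j=j$, take $z_j=x_j$. Otherwise $A_j\subset[j+1,i_j]$ by Lemma
1.3. So every row in $[h,j]$ and every row in $[i_j+1,a(j)]$ is one of
$i_c,\ldots,i_{j-1}$. In particular, the $z_l(0)$ with $l<j$ and
$i_l\leq j$ form a triangular basis of $\langle e_h,\ldots,e_j\rangle$
over $F_{j-1}$. Write $e_j=\sum\alpha_lz_l(0)$ in this basis (for $j<h$
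both sides are zero), and put
$$z=\frac{x_j-\sum\alpha_lz_l}{\eps}
=\sum_{j<i\leq a(j)}y_{ij}e_i-\sum\alpha_l\,\frac{z_l-z_l(0)}{\eps}.$$
The last sum has entries in $F_{j-1}[\eps]$.

Now clear the entries of $z(0)$ in rows $i=a(j),\ldots,i_j+1$, in this
order, each time subtracting from $z$ a multiple of the $z_l$ with
$i_l=i$. Call the result $z_j$. The field $F_{\succ(i_j,j)}$ contains
$F_{j-1}$ and the entries of $z(0)$ in these rows, so it contains all
the multipliers. Thus the entry of $z_j(0)$ in row $i_j$ lies in
$y_{i_jj}+F_{\succ(i_j,j)}$, and in particular is not zero. $\Box$

\st{Proposition 2.2} \emph{1) $P_\xi=Q_\xi y_\xi+R_\xi$, where
$Q_\xi,R_\xi\in F_{\succ\xi}$ and $Q_\xi\neq0$.\\
2) $P_\xi$ is invariant under the coadjoint action of $L$.}

\pf Call the sum of the elements of $I'$ the \emph{height} of $e_{I'}$.
By Lemmas 2.1 and 1.3, the lowest nonzero coefficient of
$\Omega(E+\eps\Phi)$ as a polynomial in $\eps$ is
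$$z_c(0)\wedge\ldots\wedge z_t(0)=\pm p_c\cdots p_t\,e_I
+(\mbox{terms of smaller height}).\eqno(2.2)$$
The coefficient of $e_I$ in $\Omega(E+\eps\Phi)$ equals
$\eps^{|J|}M_\xi(-1/\eps)$. Hence
$$P_\xi=\pm\,p_c\cdots p_t.\eqno(2.3)$$
Here $p_c,\ldots,p_{t-1}$ are nonzero elements of $F_{t-1}$, and
$p_t\in y_\xi+F_{\succ\xi}$ because $i_t=k$. This proves 1).

Let $\omega$ be the lowest nonzero homogeneous component of the
polynomial map $X\mapsto\Omega(E+X)$ on $H$. For $X\in H$, $Y\in\bog$
and $u$ upper unitriangular, (2.1) gives
$$\Omega(E+X+Y+XY)=\Omega(E+X)\prod_{j\in J}(1+Y_{jj}),\qquad
\Omega(E+uXu^{-1})=u\,\Omega(E+X).$$
Comparing the terms of lowest total degree in $X$ and $Y$, we find
$$\omega(X+Y)=\omega(X),\qquad \omega(uXu^{-1})=u\,\omega(X).$$
So $\omega$ is a nonzero equivariant map on $H/\bog=\LC^*$. In
particular $\omega(\Phi)\neq0$, and therefore $\omega(\Phi)$ is the
vector (2.2). The matrix $u$ adds to each $e_{I'}$ only terms of
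smaller height. Hence it does not change the coefficient of $e_I$ in
(2.2), and this coefficient is $\pm P_\xi$. $\Box$

\st{Remark 2.3} It also follows that $M_\xi(\la)$ is extremal in the
sense of \cite{P3}. Moving a row down increases the height, so it
lowers the degree in $\la$ by (2.2). Moving a column to the left brings
in column $c-1$, which is zero in the rows $I$.

\section*{\S 3. Field of invariants}

\st{Lemma 3.1} \emph{The skew-symmetric matrix
$\bigl([y_\alpha,y_\beta]\bigr)_{\alpha,\beta\in C}$ is invertible over
$F$.}

\pf We say that the pair $\{(k,b),(b,t)\}$ has sum $(k,t)$. The entry
$[y_\alpha,y_\beta]$ is $\pm y_\eta$ if $\{\alpha,\beta\}$ has sum
$\eta\in\DL$, and is zero otherwise. The Pfaffian of the matrix has one
term for each partition of $C$ into pairs. The diagram supplies one
such partition: step $m$ fills a certain number $n_m$ of pairs, all
with sum $\xi_m$. The corresponding term is
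$\pm\prod_m y_{\xi_m}^{n_m}$.

Take any partition that gives this monomial. It has exactly $n_m$ pairs
with sum $\xi_m$. Suppose that it contains all the pairs filled before
step $m$. Then its pairs with sum $\xi_m$ consist of places that are
still empty when step $m$ begins. That step fills every such pair, so
these are precisely the $n_m$ pairs of step $m$. By induction, the
partition is the one supplied by the diagram. Thus the monomial occurs
only once, and the Pfaffian is not zero. $\Box$

\st{Theorem 3.2 {\rm(Panov)}} \emph{The polynomials $P_\xi$,
$\xi\in S$, are algebraically independent, and
$K(\LC^*)^L=K(P_\xi:\ \xi\in S)$.}

\pf By Proposition 2.2(1) and induction along $\succ$, every $y_\eta$
is a rational function of the elements
$$P_\xi\quad(\xi\in S),\qquad y_\beta\quad(\beta\in C).\eqno(3.1)$$
These elements generate $F$ and their number is $\dim\LC$, so they are
algebraically independent. The $P_\xi$ are invariant by Proposition
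2.2(2).

Let $\varphi\in F$ be any invariant, written as a rational function of
the elements (3.1). The derivation of $F$ that extends
$\mathrm{ad}\,y_\alpha$ annihilates all invariants, in particular
$\varphi$ and the $P_\xi$. By the chain rule,
$$\sum_{\beta\in C}\,[y_\alpha,y_\beta]\,
\frac{\partial\varphi}{\partial y_\beta}=0
\qquad\mbox{for all }\alpha\in C.$$
By Lemma 3.1 all these partial derivatives vanish. Since $K$ has
characteristic zero, $\varphi$ is a rational function of the $P_\xi$
alone. $\Box$

\st{End of the example} For the first three roots of $S$ we have $c=t$,
and the generators are $y_{41}$, $y_{62}$, $y_{73}$. For $\xi=(5,4)$ we
have $h=5$ and $c=2$, and $P_\xi$ is the minor of $\Phi$ with rows
$5,6,7$ and columns $2,3,4$. For $\xi=(7,4)$ we have $h=3$ and $c=1$,
and (1.2) gives $(i_1,i_2,i_3,i_4)=(4,6,3,7)$. The pivots are
$$p_1=y_{41},\qquad p_2=y_{62},\qquad p_3=1,\qquad
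p_4=y_{74}+\frac{y_{73}y_{31}}{y_{41}},$$
so $P_\xi=\pm y_{62}(y_{74}y_{41}+y_{73}y_{31})$ by (2.3). The worked
example in \cite{P3} uses the rows $2,3,4,7$ for this root, whereas the
definition gives $3,4,6,7$. Up to sign, this only removes the invariant
factor $y_{62}$, so the field generated is the same.

\end{document}
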